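# A short proof of sample-efficient linear regression with self-selection bias

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaitonde and Mossel proved that $k$ regressors in $\mathbb R^n$ can be recovered from $\tilde O(n)\,\mathrm{poly}(k,1/\varepsilon)$ observations of their noisy maximum, for unknown and arbitrarily correlated subgaussian noise. We give a short, self-contained proof. A reweighted first moment of the data always lies in the convex hull of the regressors, and it is very close to a regressor whenever the reweighting points roughly towards it. One pairwise inequality then identifies the vertices of the hull. The argument also lowers the exponential term in the running time from $O(\log k/\varepsilon)^{O(k)}$ to $2^{O(k)}$.

## 1. The theorem

We observe independent copies of $(x,z)$, where

$$x\sim\mathcal N(0,I_n),\qquad z=\max_{1\le j\le k}\{\langle w_j,x\rangle+\eta_j\}.$$

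The maximizing index is hidden. The noise vector $\eta$ is independent of $x$. Its law is unknown, and its coordinates may be dependent. For known constants $0<\Delta\le B$, we assume that for all $i$ and all $j\ne i$,

$$\Delta\le\|w_i\|\le B,\qquad \langle w_i,w_i-w_j\rangle\ge\Delta^2,\qquad \mathbb E\,e^{\eta_i^2/B^2}\le2. \tag{A}$$

Throughout, $C$, $c$ and the constants in $O(\cdot)$ are absolute, except where we say that $B,\Delta$ are fixed. Running time counts real-number operations, with symmetric eigendecomposition taking polynomial time.

**Theorem.** *Assume (A), and let $0<\varepsilon\le\Delta/3$ and $0<\lambda<1$. There is an algorithm that uses*

$$m=n\,(2k)^{O(B^4/\Delta^4)}(B/\varepsilon)^5+(kB/\varepsilon)^{O(B^4/\Delta^4)}\log(2/\lambda)$$

*samples and runs in time $\mathrm{poly}(n,k,m)+(2B/\Delta)^{O(k)}$. With probability at least $1-\lambda$, it outputs exactly $k$ vectors $\tilde w_1,\dots,\tilde w_k$ which, after relabelling, satisfy $\max_i\|\tilde w_i-w_i\|\le\varepsilon$.*

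For fixed $B,\Delta$, this means $n\cdot\mathrm{poly}(k,1/\varepsilon,\log(1/\lambda))$ samples and time $\mathrm{poly}(n,k,1/\varepsilon,\log(1/\lambda))+2^{O(k)}$. For larger $\varepsilon$, run the algorithm with accuracy $\Delta/3$.

### Previous results

In this list, $B$ and $\Delta$ are fixed.

- Cherapanamjeri, Daskalakis, Ilyas and Zampetakis [CDIZ] introduced the problem with $\eta\sim\mathcal N(0,I_k)$. Their sample and time bounds are exponential in $k$ and $\mathrm{poly}(1/\varepsilon)$.
- Gaitonde and Mossel [GM, Theorems 1.1 and 6.5] assume (A), centered noise, and the two-sided condition $|\langle w_i,w_j\rangle|\le\|w_i\|^2-\Delta^2$. They use $\tilde O(n)\,\mathrm{poly}(k,1/\varepsilon,\log(1/\lambda))$ samples, and polynomial time plus $O(\log k/\varepsilon)^{O(k)}\log(1/\lambda)$.
- Kalavasis, Mehrotra and Zhou [KMZ] reduce the exponential term to $(k\log k)^{O(k)}$ when $\eta\sim\mathcal N(0,I_k)$. They use [GM] as a warm start.
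- Zhou [Z] obtains polynomial time and sample complexity, $(nk/\varepsilon)^{\mathrm{poly}(B/\Delta)}$, by implicitly decomposing Hermite tensors of logarithmic order. That theorem allows intercepts, but requires standard Gaussian noises with a known common correlation. Its sample bound is not near-linear in $n$. It therefore does not imply the theorem of [GM].

To my knowledge, the proof in [GM] is the only previous proof of their theorem in full generality.

### What is new

The main contribution is the proof. The theorem above contains that of [GM], including the exponent $O(B^4/\Delta^4)$ in their formal statement. It has slightly weaker hypotheses, no logarithmic factors in $n$, and an exponential term independent of $\varepsilon$. It does not match the polynomial running time that [Z] achieves for Gaussian noise.

The algorithm of [GM] *tests* each point of a fine net, so its analysis must understand the conditional moments at every wrong candidate. This takes a case analysis of projections, tests at two thresholds, a lower bound for truncated second moments, and an inductive deletion procedure.

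We instead *map* each point of a coarse net into the convex hull of the regressors. All we need to know about a wrong candidate is that its image lies in this hull, and that follows from an exact identity. None of the four ingredients just listed is needed. The subspace step also becomes shorter, using neither the Davis–Kahan theorem nor Sudakov's inequality.

### Borrowed ideas and standard tools

The observation that moving $x$ by order $\sqrt{\log k}$ along $w_i$ makes $i$ the maximizer is from [GM]. The matrix in Lemma 2, and its lower bound in terms of winning probabilities, are from [CDIZ]. Both are proved afresh here. The statistic $G$ below is the classical likelihood-ratio estimator of the gradient of a Gaussian smoothing. The plan of projecting to a subspace, listing points near a polytope, and pruning to its vertices appears in Bhattacharyya, Kannan and Kumar [BKK], for other models and with a different pruning rule.

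Besides elementary inequalities and the Courant–Fischer theorem, we use four textbook facts.

**(F1) Stein's identity [S].** If $f$ is Lipschitz and $x\sim\mathcal N(\theta,I_n)$, then $\mathbb E[f(x)(x-\theta)]=\mathbb E\nabla f(x)$.

**(F2) Bernstein's inequality [V, §2.8].** If $\mathbb E e^{|X|/R}\le2$ and $0<r\le R$, then the mean of $m$ independent copies of $X$ is within $r$ of $\mathbb EX$, except with probability at most $2e^{-cmr^2/R^2}$.

**(F3) Nets [V, §§4.2, 4.4].** There is a set $U$ of at most $9^n$ unit vectors such that $\|H\|_{\rm op}\le2\max_{u\in U}|u^THu|$ for every symmetric $n\times n$ matrix $H$.

**(F4) Median of means.** If $\operatorname{Var}X\le\sigma^2$, take $\lceil8\log(1/\beta)\rceil$ independent batches of $\lceil4\sigma^2/r^2\rceil$ copies of $X$. The median of the batch means is within $r$ of $\mathbb EX$, except with probability at most $\beta$. This is Chebyshev's inequality followed by Hoeffding's.

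## 2. Three lemmas

Dividing $z$ and $\varepsilon$ by $B$, we may assume $B=1$. Write $\kappa=\Delta^2/B^2\in(0,1]$, so that now $\varepsilon\le\sqrt\kappa/3$. Let

$$K=\operatorname{conv}\{w_1,\dots,w_k\},\qquad y_j=\langle w_j,x\rangle+\eta_j,\qquad Y=\max_j|y_j|.$$

By convexity, $\mathbb Ee^{y_j^2/9}\le\frac23\mathbb Ee^{\langle w_j,x\rangle^2/4}+\frac13\mathbb Ee^{\eta_j^2}\le2$. Hence

$$|z|\le Y\qquad\text{and}\qquad \mathbb Ee^{Y^2/9}\le2k. \tag{1}$$

Put $w_0=0$ and $y_0=0$. For $1\le i\le k$, let $W_i$ be the event that $y_i>y_j$ for every $j\in\{0,\dots,k\}\setminus\{i\}$. Assumption (A) gives $\langle w_i,w_i-w_j\rangle\ge\kappa$ for all these $j$.

Let $\mathbb P_\theta$ denote the model in which $x$ is shifted to have mean $\theta$ and the noise is unchanged. Then

$$\mathbb E_\theta[\,\cdot\,]=\mathbb E[L_\theta\,\cdot\,],\qquad L_\theta=e^{\langle\theta,x\rangle-\|\theta\|^2/2},\qquad \mathbb EL_\theta^q=e^{q(q-1)\|\theta\|^2/2}. \tag{2}$$

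Our main statistic is the following expectation of an observable quantity:

$$G(\theta)=\mathbb E[z\,(x-\theta)\,L_\theta].$$

**Lemma 1 (shifting).** *For every $\theta$, we have $G(\theta)\in K$. Moreover, let $0<\alpha<1$ and $t_\alpha=12\kappa^{-1}\sqrt{\log(2k/\alpha)}$. If $\|v-w_i\|\le\kappa/4$, then*

$$\mathbb P_{t_\alpha v}(W_i)\ge1-\alpha\qquad\text{and}\qquad\|G(t_\alpha v)-w_i\|\le2\alpha.$$

*Proof.* For fixed $\eta$, the map $x\mapsto z$ is Lipschitz. Outside finitely many hyperplanes, the maximizing index $J\in\{1,\dots,k\}$ is unique and the gradient is $w_J$. By (2) and (F1),

$$G(\theta)=\mathbb E_\theta[z(x-\theta)]=\mathbb E_\theta[w_J]\in K. \tag{3}$$

For $j\in\{0,\dots,k\}\setminus\{i\}$, we have $\langle v,w_i-w_j\rangle\ge\kappa-2\|v-w_i\|\ge\kappa/2$. So shifting $x$ by $t_\alpha v$ increases each difference $y_i-y_j$ by at least $t_\alpha\kappa/2$. Before the shift, each difference is at least $-2Y$. By (1) and Markov's inequality,

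$$\mathbb P_{t_\alpha v}(W_i^c)\le\mathbb P(Y\ge t_\alpha\kappa/4)\le2k\,e^{-t_\alpha^2\kappa^2/144}=\alpha.$$

Finally, $J=i$ on $W_i$, and $\|w_J-w_i\|\le2$ always. The last claim follows from (3). ∎

Thus a guess of *constant* accuracy $\kappa/4$ gives an estimate of any desired accuracy. The next lemma confines the guesses to $k$ dimensions. Write $z_+=\max\{z,0\}$ and

$$M=\mathbb E[z_+^2(xx^T-I)],\qquad p=\tfrac14(4k)^{-144/\kappa^2}.$$

**Lemma 2 (subspace).** *Let $\delta>0$, and let $\widehat M$ be symmetric with $\|\widehat M-M\|_{\rm op}\le p\delta^2$. Let $V$ be spanned by the eigenvectors of its $\min(k,n)$ largest eigenvalues. Then every point of $K$ is within $\delta$ of $V$.*

*Proof.* We may assume $n>k$. Taking $\theta=t_{1/2}w_i$, Lemma 1, Cauchy–Schwarz and (2) give

$$\tfrac14\le\mathbb P_\theta(W_i)^2\le e^{\|\theta\|^2}\,\mathbb P(W_i).$$

Hence $\mathbb P(W_i)\ge p$.

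Fix a unit vector $u$, write $x=su+x_\perp$ with $x_\perp\perp u$, and condition on $x_\perp$ and $\eta$. Then $s$ has the standard normal density $\varphi$, and $h(s)=z_+^2$ is convex and piecewise quadratic. Integrate by parts twice, using $\varphi''=(s^2-1)\varphi$, and discard the nonnegative jumps of $h'$. This gives

$$\int h(s)(s^2-1)\varphi(s)\,ds\ \ge\ \int h''(s)\varphi(s)\,ds.$$

Here $h''\ge0$ almost everywhere, and $h''=2\langle u,w_i\rangle^2$ on $W_i$. Averaging over $x_\perp$ and $\eta$,

$$u^TMu\ge2p\,\langle u,w_i\rangle^2\qquad\text{for every }i. \tag{4}$$

If $u$ is orthogonal to all the $w_j$, then $h$ is constant, so $u^TMu=0$ and $u^T\widehat Mu\le p\delta^2$. This applies to all unit vectors in a subspace of codimension at most $k$. By Courant–Fischer, the $(k+1)$-st largest eigenvalue of $\widehat M$ is at most $p\delta^2$.

Every unit $u\perp V$ therefore has $u^TMu\le2p\delta^2$, and so $|\langle u,w_i\rangle|\le\delta$ by (4). Thus each $w_i$ is within $\delta$ of $V$, and so is every convex combination of them. ∎

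The last lemma recognizes the vertices of $K$ in a list of points. Define

$$S(a,b)=\tfrac\kappa2\|a-b\|-\langle a,a-b\rangle.$$

**Lemma 3 (pruning).** *Let $0<\rho\le1$. Let $A$ be a finite set such that every point of $A$ is within $\rho$ of $K$, and every $w_i$ is within $\rho$ of $A$. Say that $a\in A$ survives if $S(a,b)\le7\rho$ for all $b\in A$. Then:*

1. *Every point of $A$ within $\rho$ of a regressor survives.*
2. *Every survivor is within $29\rho/\kappa$ of a regressor.*

*Proof.* Suppose $a,b\in K$, and $a',b'$ are within $\rho$ of $a,b$ respectively. The vector $a'-b'$ is within $2\rho$ of $a-b$, so

$$|S(a',b')-S(a,b)|\le\kappa\rho+2\rho\|a'\|+\rho\|a-b\|\le7\rho. \tag{5}$$

By (A) and $\|w_i-w_j\|\le2$, we have $S(w_i,w_j)\le0$ for all $i,j$. Since $S$ is convex in its second argument, $S(w_i,b)\le0$ for all $b\in K$. Together with (5), this proves part 1.

Now let $a$ survive, and choose a convex combination $a^*=\sum_jq_jw_j$ within $\rho$ of $a$. Each $w_j$ is within $\rho$ of a point of $A$, so (5) gives $S(a^*,w_j)\le14\rho$. Average with weights $q_j$. The inner products cancel, because $\sum_jq_j(a^*-w_j)=0$, and we are left with

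$$\tfrac\kappa2\sum_jq_j\|a^*-w_j\|\le14\rho.$$

So some $w_j$ is within $28\rho/\kappa$ of $a^*$, and hence within $29\rho/\kappa$ of $a$. ∎

## 3. The algorithm and proof of the theorem

Set

$$\delta=\frac{\kappa\varepsilon}{120},\qquad t=t_\delta,\qquad \tau=p\delta^2,\qquad T=18\log\frac{72k}{\tau},\qquad d=\min(k,n).$$

**Algorithm.**

1. **Project.** Let $\widehat M$ be the average of $\min(z_+^2,T)(xx^T-I)$ over $m_1$ samples. Let $e_1,\dots,e_d$ be orthonormal eigenvectors for its $d$ largest eigenvalues, and let $V$ be their span.
2. **List.** Let $\mathcal H$ be the set of $v\in V$ with $\|v\|\le1$ whose coordinates in this basis are integer multiples of $\kappa/(8\sqrt d)$. Draw $m_2$ fresh samples. Use them to estimate $\langle e_r,G(tv)\rangle$ by median of means, for all $v\in\mathcal H$ and $r\le d$. Let $\widehat G(v)\in V$ be the vector with these estimated coordinates, and put $A=\{\widehat G(v):v\in\mathcal H\}$.
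3. **Prune.** Keep those $a\in A$ with $S(a,b)\le28\delta$ for all $b\in A$. Among them, greedily choose a maximal subset with pairwise distances greater than $2\varepsilon$, and output it.

We fix $m_1$ and $m_2$ in the course of the analysis.

**Step 1.** By (1), the truncation error satisfies

$$0\le z_+^2-\min(z_+^2,T)\le18\,e^{(Y^2-T)/18},$$

and so has $L^2$ norm at most $18\sqrt{2k}\,e^{-T/18}$. For unit $u$, the variable $\langle u,x\rangle^2-1$ has $L^2$ norm $\sqrt2$. Cauchy–Schwarz gives

$$\|\mathbb E\widehat M-M\|_{\rm op}\le36\sqrt k\,e^{-T/18}\le\tau/2.$$

Each term averaged in $u^T\widehat Mu$ has absolute value at most $T\,|\langle u,x\rangle^2-1|$, so (F2) applies with $R=CT$ and $r=\tau/4$. Take

$$m_1=\big\lceil C(T/\tau)^2\big(n+\log(2/\lambda)\big)\big\rceil.$$

A union bound over the net in (F3) gives $\|\widehat M-\mathbb E\widehat M\|_{\rm op}\le\tau/2$ with probability at least $1-\lambda/2$. Fix such an outcome. By Lemma 2, every point of $K$ is within $\delta$ of $V$.

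**Step 2.** The grid cubes centered at points of $\mathcal H$ have disjoint interiors and lie in the ball of radius $2$ in $V$. That ball has volume at most $(C/\sqrt d)^d$, so $|\mathcal H|\le(C/\kappa)^k$.

For a unit vector $u$ and $\|\theta\|\le t$, Hölder's inequality with (1) and (2) gives

$$\mathbb E\big[(z\langle u,x-\theta\rangle L_\theta)^2\big]\le\|z\|_{L^6}^2\,\|\langle u,x-\theta\rangle\|_{L^6}^2\,\|L_\theta\|_{L^6}^2\le Ck(1+t)^2e^{5t^2}=:\sigma^2.$$

Apply (F4) with error $\delta/\sqrt k$ and failure probability $\lambda/(2k|\mathcal H|)$. This requires

$$m_2=O\big(k\sigma^2\delta^{-2}\log(2k|\mathcal H|/\lambda)\big)$$

samples. With probability at least $1-\lambda/2$, every $\widehat G(v)$ is then within $\delta$ of the projection of $G(tv)$ onto $V$. Fix such an outcome. Since $G(tv)\in K$ is itself within $\delta$ of $V$,

$$\|\widehat G(v)-G(tv)\|\le2\delta\qquad\text{for all }v\in\mathcal H. \tag{6}$$

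In particular, every point of $A$ is within $2\delta$ of $K$.

Given $i$, project $w_i$ onto $V$ and round its coordinates towards zero to the grid. This produces $v\in\mathcal H$ with $\|v-w_i\|\le\delta+\kappa/8\le\kappa/4$. By Lemma 1 and (6), $\|\widehat G(v)-w_i\|\le4\delta$. Thus $A$ satisfies the hypotheses of Lemma 3 with $\rho=4\delta$.

**Step 3.** By Lemma 3, every kept point is within $116\delta/\kappa<\varepsilon$ of a regressor, and every regressor is within $\varepsilon$ of a kept point. For $i\ne j$,

$$\|w_i-w_j\|^2=\langle w_i,w_i-w_j\rangle+\langle w_j,w_j-w_i\rangle\ge2\kappa>(4\varepsilon)^2.$$

So the kept points form $k$ nonempty groups, one around each regressor. Distances are at most $2\varepsilon$ within a group and greater than $2\varepsilon$ between groups. The output therefore contains exactly one point from each group. The total failure probability is at most $\lambda$.

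**Samples.** We have $1/\tau\le(2k)^{O(1/\kappa^2)}\varepsilon^{-2}$ and $e^{t^2}=(2k/\delta)^{144/\kappa^2}$. Also $1/\kappa\le\varepsilon^{-2}$ and $\varepsilon\le1/3$. Hence

$$m_1\le(2k)^{O(1/\kappa^2)}\varepsilon^{-5}\big(n+\log(2/\lambda)\big),\qquad m_2\le(k/\varepsilon)^{O(1/\kappa^2)}\log(2/\lambda).$$

Undoing the normalization replaces $\varepsilon$ by $\varepsilon/B$ and gives the stated bound on $m=m_1+m_2$.

**Time.** The grid $\mathcal H$ can be enumerated coordinate by coordinate in polynomial time per point, since every prefix of norm at most $1$ extends by zeros. Step 1 takes polynomial time, Step 2 takes polynomial time per grid point, and Step 3 takes polynomial time per pair of grid points. The total is at most $Q|\mathcal H|^2$ with $Q=\mathrm{poly}(n,k,m)$, and

$$Q|\mathcal H|^2\le Q^2+|\mathcal H|^4\le\mathrm{poly}(n,k,m)+(2B/\Delta)^{O(k)}.$$

This proves the theorem. ∎

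**Remarks.** As in [GM], the algorithm needs only an upper bound $k$ on the number of regressors. The same proof then gives exactly one output per true regressor. The proof also never uses $\mathbb E\eta=0$. Bounded intercepts can therefore be absorbed into the noise, so the theorem recovers the slopes of a max-affine model satisfying (A).
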